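\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tl}{\tilde{\ell}}
\renewcommand{\qed}{\square}

\title{Prime covers of closed geodesics\\ and Anosov's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anosov conjectured that no Finsler sphere has fewer closed geodesics than Katok's examples. We consider Finsler metrics on a closed manifold with finitely many prime closed geodesics, all of the same mean frequency. We show that if the linearized return maps satisfy an arithmetic condition and a parity condition, then the energy functional is perfect in rational equivariant homology. This gives Anosov's bound for such metrics, and the exact number of closed geodesics when there are no bad iterates. No curvature condition and no lower bound on the Morse indices is imposed, and every geodesic may have any number of hyperbolic directions. The proof combines integral Smith theory at prime covers of extremal index with a quantitative energy barrier.
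\end{abstract}

\maketitle
\tableofcontents

\section*{Summary}

In [F], Fabert introduces gravitational descendants in symplectic field theory and computes them for a closed geodesic, with geometric applications in view. His answer depends only on the Morse indices of the iterates. A branched cover of the orbit cylinder contributes only if these indices are extremal, and hyperbolic directions suppress the contributions. In this paper we use iterates of extremal index to attack a global problem: how few closed geodesics can a Finsler manifold have?

Katok [K] found irreversible Finsler metrics on $S^n$ with only $2\lfloor (n+1)/2\rfloor$ prime closed geodesics, see also [Z]. Anosov [A] conjectured that this is the minimum. For $n=2$ this was proved by Bangert and Long [BL]. In arbitrary dimension, the sharp bounds known to us all assume that closed geodesics of small index are absent. Duan, Long and Wang [DLW] treat bumpy metrics without closed geodesics of index zero, and [GGM] extends this to Reeb flows. Abreu and Macarini [AM] obtain exact counts when all indices have the same parity. The picture for star-shaped hypersurfaces is similar: \c{C}ineli, Ginzburg and G\"urel [CGG1], [CGG2] assume dynamical convexity, and Fan and Zhao [FZ] assume that all mean indices are at least one.

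The difficulty is to exclude a finite family of geodesics of small index, with many hyperbolic directions, whose iterates cancel one another in homology. Operations defined by branched covers are of little help against such a family. We use instead the \emph{unbranched} cover of prime degree $p$. It multiplies the equivariant parameter, the analogue of the descendant class at a puncture, by $p$. It thereby turns a cancellation between short geodesics into $p$-torsion among long ones. \\

Let $c$ be a prime closed geodesic, and let $2w(c)$ be the number of eigenvalues of its linearized return map on the unit circle. We call $w(c)$ the \emph{elliptic rank} of $c$ and of its iterates. We say that $c$ is
\begin{itemize}
\item \emph{definite} if the elliptic part of the return map is symplectically conjugate to $\operatorname{diag}(e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_w})$, and every nonzero $m\in\IZ^w$ with $m\cdot\theta\in\IQ$ has entries of both signs and satisfies $m\cdot\theta\in\IZ$;
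\item \emph{Diophantine} if there are $\gamma>0$, $\tau\geq1$ with $\operatorname{dist}(m\cdot\theta,\IZ)\geq\gamma|m|^{-\tau}$ for all $m\in\IZ^w$ with $m\cdot\theta\notin\IZ$;
\item \emph{alternating} if $\ind(c^2)-\ind(c)$ is odd.
\end{itemize}
The first two conditions hold for almost every $\theta$, and trivially for hyperbolic geodesics. The even iterates of an alternating geodesic are called \emph{bad}, and all other iterates are called \emph{good}. The \emph{mean frequency} of $c$ is the limit of $\ind(c^k)/\operatorname{length}(c^k)$. \\

\noindent{\bf Theorem:} {\it Let $F$ be a smooth Finsler metric on a closed manifold $Q$ with finitely many prime closed geodesics. Assume that
\begin{itemize}
\item[(A)] each of them is definite and Diophantine,
\item[(B)] any two of the same elliptic rank are both alternating or both not,
\item[(C)] they all have the same mean frequency $\alpha>0$.
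\end{itemize}
Then the energy functional on the free loop space $\Lambda$ is perfect: for every $j$, the number of good closed geodesics of index $j$ equals $\dim H^{S^1}_j(\Lambda,Q;\IQ)$.} \\

\noindent{\bf Corollary:} {\it If $Q=S^n$ with $n\geq2$, such a metric has exactly $2\lfloor(n+1)/2\rfloor$ non-alternating prime closed geodesics. In particular it satisfies Anosov's conjecture. More generally, if $Q$ is simply connected, then $H^*(Q;\IQ)=\IQ[x]/(x^{h+1})$ with $x$ of some degree $d$. The number of non-alternating prime closed geodesics is then $d+1$ for odd $d$ and $dh(h+1)/2$ for even $d$. Every good closed geodesic has index in $d-1+2\IZ_{\geq0}$.} \\

Thus the index conditions mentioned above are here a conclusion and not a hypothesis. Katok's metrics satisfy (A), (B) and (C) for almost all parameters, see Subsection 2.4. \\

\noindent{\bf Remark:} We do not prove Anosov's conjecture in full. Conditions (A) and (B) concern only the linearized flow along the closed geodesics, and (B) is automatic when there are no bad iterates. Condition (C) is a global restriction which we have not been able to remove. On spheres, Hingston and Rademacher [HR] show that the critical values of loop homology classes grow with the degree at one common rate. Condition (C) asks for one common rate for all closed geodesics, including any that homology does not see. \\

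The proof runs as follows. Suppose that a closed geodesic takes part in a cancellation. Smith theory over $\IZ_{(p)}$ shows that its $p$-fold cover then forces a cancellation in an adjacent degree. We choose $p$ so that the cover has extremal index. The new cancellation must then involve a very small difference in length, and a partner whose index is extremal as well. A local argument excludes this.

Several ideas are taken from earlier work. The use of Smith theory for systems with finitely many orbits goes back to Shelukhin [S] and, for Reeb flows, to [CGG1]. Both use the Smith inequality over a finite field, whereas we need integral $S^1$-equivariant cohomology. Iterates of extremal index are the subject of the index jump theorems of Long and Zhu, see [L]. Our energy barrier is related to the crossing energy theorem of Ginzburg and G\"urel [GG], which concerns isolated invariant sets, and to Hingston's argument [H2] at degenerate maxima. Lemma 2.1 is a variant of the Birkhoff--Lewis theorem [Mo]. \\

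The paper is organized as follows. Section one contains the topological part. We fix the Morse theoretic setting in 1.1, produce prime covers of extremal index in 1.2, and show in 1.3 how cancellations pass to prime covers. Section two contains the dynamical part. We put the return map into normal form in 2.1 and establish the barrier in 2.2. The theorem is proved in 2.3 and the corollary in 2.4.

\section{Prime covers in the free loop space}

Throughout, $F$ satisfies the hypotheses of the theorem, $n=\dim Q$, and $\nu$ is the number of prime closed geodesics. By (A) every $\theta_j$ is irrational, so all closed geodesics are nondegenerate.

\subsection{Equivariant Morse theory}

Let $\Lambda=H^1(\IR/\IZ,Q)$ with its circle action, and put
\[ \ell(\gamma)=\Bigl(\int_0^1F(\dot\gamma)^2\,dt\Bigr)^{1/2},\qquad \Lambda^a=\{\ell\leq a\},\qquad \Lambda^{<a}=\{\ell<a\}, \]
so that $\Lambda^0=Q$. Homology and cohomology are $S^1$-equivariant in the sense of Borel unless they are called ordinary, and $u$ generates $H^2(BS^1;\IZ)$. We use the standard Morse theory of the Finsler energy, for which see [Me], [H1], [R1], [R2]. The function $\ell^2$ is of class $C^{1,1}$ and satisfies the Palais--Smale condition, and the equivariant deformation and Morse lemmas hold.

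By an \emph{orbit} we mean a critical circle $x=c^k$ with $c$ prime. Its \emph{multiplicity} is $k$ and its \emph{level} is $a=\ell(x)$. Put
\[ X_x=\Lambda^{<a}\cup x,\qquad Y_x=\Lambda^a\setminus x. \]
The pairs $(X_x,\Lambda^{<a})\subset(\Lambda^a,Y_x)$ both have the cohomology of the Thom space of the negative bundle of $x$, a vector bundle of rank $\ind(x)$ over $B\IZ_k$. We call this the \emph{local cohomology} of $x$. The group $H^*(\Lambda^a,\Lambda^{<a})$ is the direct sum of the local cohomologies of the orbits of level $a$.

The negative bundle is orientable if and only if $x$ is good. In that case the local cohomology with coefficients in a subring $R\subset\IQ$ is
\[ \tau_x\cdot R[u]/(ku),\qquad \deg\tau_x=\ind(x), \]
where $\tau_x$ is the Thom class. For bad $x$ it vanishes when $1/2\in R$. \\

\noindent{\bf Definition 1.1:} {\it Let $x$ be a good orbit of level $a$ and index $m$.
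\begin{itemize}
\item For $0\leq b<a$, we call $x$ {\rm closed down to $b$} if the map $H_m(X_x,\Lambda^b;\IQ)\to H_m(X_x,\Lambda^{<a};\IQ)$ is onto. Equivalently, the connecting map $H^{m-1}(\Lambda^{<a},\Lambda^b;\IQ)\to H^m(X_x,\Lambda^{<a};\IQ)$ vanishes.
\item For $b>a$, we call $x$ {\rm coclosed up to $b$} if $\tau_x\in H^m(\Lambda^a,Y_x;\IQ)$ extends to $H^m(\Lambda^b,Y_x;\IQ)$. Equivalently, $\delta\tau_x=0$ in $H^{m+1}(\Lambda^b,\Lambda^a;\IQ)$.
\end{itemize}
We call $x$ {\rm closed} if it is closed down to $0$, {\rm coclosed} if it is coclosed up to every $b$, and {\rm defective} if it fails to be closed or fails to be coclosed.} \\

Both properties become weaker as $b$ approaches $a$. If every good orbit is closed, then $H_*(\Lambda^a,Q;\IQ)\to H_*(\Lambda^a,\Lambda^{<a};\IQ)$ is onto at each critical level, and the energy functional is perfect. So we have to show that there are no defective orbits.

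\subsection{Iterates of extremal index}

We fix the following sign convention. In symplectic complex coordinates the Hamiltonian vector field of $|z|^2/2$ is $iz$, so that positive Hamiltonians rotate counterclockwise and increase the index. The angles $\theta_j$ of a prime closed geodesic $c$ are read in such coordinates. Write $\{\cdot\}$ for the fractional part. Bott's iteration formula, see [L], gives an integer $\iota$ with
\[ \ind(c^k)=k\iota+\sum_{j=1}^{w}\bigl(2\lfloor k\theta_j\rfloor+1\bigr). \]
The geodesic is alternating if and only if $\iota$ is odd. Using (C), we can rewrite the formula as
\begin{equation}\label{index}
\ind(c^k)=\alpha\,\ell(c^k)+w-2\sum_{j=1}^w\{k\theta_j\}=\alpha\,\ell(c^k)-w+2\sum_{j=1}^w\{-k\theta_j\}.
\end{equation}
In particular $|\ind(x)-\alpha\ell(x)|<n$ for every orbit $x$. A good iterate of $c$ has index congruent modulo two to $w$ if $c$ is not alternating, and to $w+1$ if it is. Hence (B) says that
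\begin{equation}\label{parity}
\text{good orbits of the same elliptic rank have indices of the same parity.}
\end{equation}

Let $\IT_c\subset\IR^w/\IZ^w$ be the closure of $\IZ\theta$. Definiteness says that $\IT_c$ is connected and that its annihilator contains no nonzero vector with nonnegative entries. By the theorem of the alternative, the Lie algebra of $\IT_c$ then contains a vector $v$ with all $v_j>0$. \\

\noindent{\bf Lemma 1.2:} {\it There is $\epsilon_0>0$ with the following property. For every prime closed geodesic, every $k\geq1$ and either sign, there are infinitely many primes $p$ with $\{\pm kp\theta_j\}<p^{-\epsilon_0}$ for all $j$.} \\

\noindent{\it Proof:} We may assume $w>0$. Identify $\IT_c$ with $\IR^e/\IZ^e$, and let $\beta$ correspond to $k\theta$. Then $\operatorname{dist}(h\cdot\beta,\IZ)\geq\gamma_k|h|^{-\tau}$ for all nonzero $h\in\IZ^e$.

Put $\eta=1/(10\tau)$, let $X$ be large, and let $0<|h|\leq X^\eta$. By Dirichlet's theorem there is a reduced fraction $a/q$ with $q\leq X^{1/2}$ and $|h\cdot\beta-a/q|\leq q^{-1}X^{-1/2}$. The Diophantine condition forces $q\gg X^{4\eta}$. Vinogradov's estimate [D, Ch.~25] now gives
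\[ \sum_{p\leq X}\log p\;e^{2\pi ip\,h\cdot\beta}\ll\bigl(Xq^{-1/2}+X^{4/5}+X^{1/2}q^{1/2}\bigr)\log^4X\ll X^{1-\eta}. \]
By the Erd\H{o}s--Tur\'an--Koksma inequality, the points $p\beta$ with $p\leq X$, weighted by $\log p$, have discrepancy $\ll X^{-\eta}\log^eX$. Hence every cube of side $X^{-\eta/2e}$ contains one of them.

Take the cube centred at $\pm X^{-\eta/4e}v$. We obtain a prime $p\leq X$ with $\{\pm kp\theta_j\}\ll X^{-\eta/4e}$ for all $j$. Since $\theta_1$ is irrational, $p\to\infty$ as $X\to\infty$. So any $\epsilon_0<\eta/4e$ works for this geodesic, and we take the minimum over the $\nu$ prime closed geodesics. $\qed$

\subsection{Cancellations pass to prime covers}

In this subsection $p$ is an odd prime, and the coefficients are $\IZ_{(p)}$ unless others are indicated.

For an invariant subset $Y\subset\Lambda$, let $Y[p]$ be its image under the iteration map $\gamma\mapsto\gamma^p$. This is a copy of $Y$ on which the circle acts through its $p$-th power. So there is a natural map $\rho^*:H^*(Y)\to H^*(Y[p])$, and $\rho^*u=pu$. For an orbit $x$ of level $s$, the fixed sets of $\IZ_p\subset S^1$ in $\Lambda^{ps}$, $X_{x^p}$ and $Y_{x^p}$ are $\Lambda^s[p]$, $X_x[p]$ and $Y_x[p]$. The orbits $x$ and $x^p$ are both good or both bad, and their indices have the same parity.

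Let $x$ be good, of multiplicity $k<p$. Then $\rho^*\tau_x$ is the Thom class of the negative bundle of $x$ pulled back to $B\IZ_{kp}$. This bundle is the $\IZ_p$-fixed part of the negative bundle of $x^p$. Its complement has rank $2j=\ind(x^p)-\ind(x)$, and its weights are nonzero modulo $p$. Therefore
\begin{equation}\label{thom}
\tau_{x^p}\big|_{\text{fixed set}}=(\text{unit})\cdot u^j\rho^*\tau_x,\qquad u^i\rho^*\tau_x\neq0\ \text{ for all } i\geq0.
\end{equation}
On the other hand, an orbit whose multiplicity is prime to $p$ contains no $\IZ_p$-fixed points. Its local cohomology is free of rank at most one and lies in a single degree.

Now take a pair of the sets $\Lambda^a$, $X_y$ containing only orbits of multiplicity less than $p^2$. Induction over the critical levels and the five lemma show that \emph{restriction to the $\IZ_p$-fixed sets is an isomorphism after inverting $u$}. This is the localization theorem in the form we need. \\

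\noindent{\bf Proposition 1.3:} {\it Let $x$ be a good orbit of level $s$ which is not closed. For every sufficiently large prime $p$, there is a good orbit of index $\ind(x^p)-1$ and level less than $ps$ which is not coclosed up to $ps$.} \\

\noindent{\it Proof:} Choose $s_0<s$ so that $[s_0,s)$ contains no critical value. Since $x$ is not closed, there is an integral class $\xi\in H^{\ind(x)-1}(\Lambda^{s_0},Q;\IZ)$ with
\[ \delta\xi=q\,\tau_x\in H^{\ind(x)}(X_x,\Lambda^{s_0};\IZ),\qquad q\neq0. \]
Let $p$ be larger than $|q|$ and than all multiplicities up to level $s$. Put
\[ t=ps,\qquad t_0=ps_0,\qquad m=\ind(x^p),\qquad X=X_{x^p}. \]
By (\ref{thom}), the class $\delta\rho^*\xi=q\rho^*\tau_x$ is not annihilated by any power of $u$. By localization, the connecting map
\begin{equation}\label{conn}
\delta:H^i(\Lambda^{t_0},Q)\to H^{i+1}(X,\Lambda^{t_0})
\end{equation}
is therefore nonzero for all large $i\equiv m-1 \pmod 2$.

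For large $p$, formula (\ref{index}) shows that all orbits of level at most $t_0$ have index less than $m-2$. So the ordinary cohomology of $(\Lambda^{t_0},Q)$ vanishes in degrees $\geq m-1$. By the Gysin sequence,
\[ H^{m-1+2j}(\Lambda^{t_0},Q)=u^jH^{m-1}(\Lambda^{t_0},Q)\qquad\text{for all } j\geq0. \]
It follows that (\ref{conn}) is already nonzero for $i=m-1$. In this degree its source is a torsion group. Hence $H^m(X,\Lambda^{t_0})$ has nonzero torsion.

Suppose that every good orbit of index $m-1$ and level less than $t$ is coclosed up to $t$. We show, by descending through the critical levels in $(t_0,t)$, that $H^m(X,\Lambda^{t_0})$ is then torsion free. This contradiction will finish the proof.

To begin with, $H^m(X,\Lambda^{<t})=\IZ_{(p)}$. Let $a\in(t_0,t)$ be a critical level such that $H^m(X,\Lambda^a)$ is torsion free. By the choice of $s_0$, all orbits of level $a$ have multiplicity prime to $p$. So the outer groups in the exact sequence
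\[ H^{m-1}(\Lambda^a,\Lambda^{<a})\xrightarrow{\ \delta\ }H^m(X,\Lambda^a)\to H^m(X,\Lambda^{<a})\to H^m(\Lambda^a,\Lambda^{<a}) \]
are free. By assumption $\delta$ vanishes rationally. Its target is torsion free, so $\delta=0$. Thus $H^m(X,\Lambda^{<a})$ is torsion free, which completes the induction. $\qed$ \\

\noindent{\bf Proposition 1.4:} {\it Let $x$ be a good orbit of level $s$ which is not coclosed. For every sufficiently large prime $p$, there is a good orbit of index $\ind(x^p)+1$ and level greater than $ps$ which is not closed down to any $b<ps$.} \\

\noindent{\it Proof:} Choose $S>s$ so that $\xi=\delta\tau_x\in H^*(\Lambda^S,\Lambda^s;\IZ)$ has infinite order. After inverting finitely many primes, $H^*(\Lambda^S,\Lambda^s;\IZ)$ is finitely generated. So for large $p$ the module $H=H^*(\Lambda^S,\Lambda^s;\IZ_{(p)})$ is torsion free, and $\xi\notin pH$.

We first claim that
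\begin{equation}\label{survive}
u^j\rho^*\xi\neq0\quad\text{in } H^*(\Lambda^S[p],\Lambda^s[p])\quad\text{for all } j\geq0.
\end{equation}
Write $u'$ for the action of the equivariant parameter on $H$. The Borel construction of $Y[p]$ is the circle bundle with Euler class $u'-pu$ over the product of $BS^1$ and the Borel construction of $Y$. By the Gysin sequence, $u^j\rho^*\xi=0$ would mean that $u^j\xi=(u'-pu)f$ for some polynomial $f\in H[u]$. Since $H$ is torsion free, comparing leading coefficients would give $\xi\in pH$. This proves (\ref{survive}).

Now put $t=ps$, $m=\ind(x^p)$ and $Y=Y_{x^p}$. Choose $s_1>s$, independently of $p$, so that $(s,s_1]$ contains no critical value. Suppose that every good orbit of index $m+1$ and level greater than $t$ is closed down to some $b<t$. We claim that $\tau_{x^p}\in H^m(\Lambda^t,Y)$ then extends to $H^m(\Lambda^{pS},Y)$.

The obstruction to extending across a critical level $a>t$ is given by
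\[ \delta:H^m(\Lambda^{<a},Y)\to H^{m+1}(\Lambda^a,\Lambda^{<a}). \]
If $a>ps_1$ and $p$ is large, all orbits of level $a$ have index greater than $m+1$ by (\ref{index}), so the target vanishes. If $a\leq ps_1$, all multiplicities are prime to $p$, so the target is free. Moreover $\delta$ vanishes rationally by assumption, because $\Lambda^b\subset Y$ for $b<t$. So $\delta=0$ in both cases, and the claim follows.

Restrict the extension to the $\IZ_p$-fixed sets. By (\ref{thom}) we obtain $u^j\rho^*\xi=\delta(u^j\rho^*\tau_x)=0$ for some $j$. This contradicts (\ref{survive}). $\qed$

\section{Closed geodesics of extremal index}

\subsection{The return map}

Fix a prime closed geodesic $c$ of length $T$. Let $P$ be its return map on a small section of the geodesic flow. The linearization of $P$ is $U\oplus A$, where $U=\operatorname{diag}(e^{2\pi i\theta_j})$ acts on $\IC^w$ and $A$ is hyperbolic. \\

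\noindent{\bf Lemma 2.1:} {\it For every $D$ there are smooth symplectic coordinates $z=(\zeta,h)\in\IC^w\times\IC^{n-1-w}$ on the section in which}
\begin{equation}\label{normal}
P(\zeta,h)=(U\zeta,Ah)+O\bigl(|\zeta|^D+|h||z|\bigr).
\end{equation}

\noindent{\it Proof:} Restrict $P$ to a local centre manifold whose class of smoothness is much larger than $D$. This manifold is symplectic. By Birkhoff's normal form procedure there are two possibilities for the restriction, in suitable symplectic coordinates.

The first is that it equals $U\zeta+O(|\zeta|^D)$. In this case we replace the centre manifold and its coordinates by smooth ones with the same jets to high order. The symplectic neighbourhood theorem then gives (\ref{normal}).

The second is that it equals
\[ U\bigl(\zeta+X_B(\zeta)\bigr)+O(|\zeta|^d), \]
where $B\neq0$ is a $U$-invariant homogeneous polynomial of degree $d\geq3$, and the remainder has derivative $O(|\zeta|^{d-1})$. We show that in this case there are infinitely many prime closed geodesics.

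Let $v$ be a positive vector in the Lie algebra of $\IT_c$, and put
\[ Q_v=\pi\sum_j v_j|\zeta_j|^2,\qquad K=B-Q_v. \]
We assume that $B$ takes a positive value. Otherwise we replace $v$ by $-v$ and argue with $-K$.

Choose $\epsilon_i\downarrow0$ and integers $q_i\to\infty$ with $q_i\theta=-\epsilon_iv+o(\epsilon_i)$ in $\IT_c$. Define $\lambda_i$ by $q_i\lambda_i^{d-2}=\epsilon_i$, and rescale by $\zeta=\lambda_i\xi$. On compact sets the map becomes $U\circ(\id+\lambda_i^{d-2}X_B)+O(\lambda_i^{d-1})$ in the $C^1$-norm. Since $U$ is unitary and preserves $X_B$, its $q_i$-th iterate is
\[ U^{q_i}\circ\bigl(\id+\epsilon_iX_B+O(\epsilon_i^2+\epsilon_i\lambda_i)\bigr)=\id+\epsilon_iX_K+o(\epsilon_i) \]
in the $C^1$-norm. On any fixed ball this iterate has a generating function $\epsilon_iK_i$ whose critical points give its fixed points, and $K_i\to K$ in $C^2$.

Let $\Omega$ be the set of $\xi$ in the ellipsoid $\{Q_v=1\}$ at which $B$ is at least half its maximum on the ellipsoid. For $\xi\in\Omega$, the function $s\mapsto K(s\xi)=s^dB(\xi)-s^2$ has a nondegenerate minimum at some $s>0$. The minimal value is a strictly increasing function of $B(\xi)$. For large $i$, the function $K_i$ has a unique nearby radial minimum for each $\xi\in\Omega$. Its value is largest at an interior point of $\Omega$. This gives a critical point of $K_i$ which stays bounded and bounded away from $0$.

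So $P$ has periodic points different from $0$ which converge to $0$. This contradicts the finiteness assumption. $\qed$

\subsection{An energy barrier}

The next proposition shows that an iterate of nearly maximal index cannot be cancelled from slightly above. Likewise, an iterate of nearly minimal index cannot cancel anything slightly below. It is important that the size of the barrier is an arbitrarily small negative power of the multiplicity. \\

\noindent{\bf Proposition 2.2:} {\it Let $N\geq3$. For all sufficiently large $L$ such that $c^L$ is good, the following holds with $a=LT$.
\begin{itemize}
\item[(i)] If $\{L\theta_j\}<1/4$ for all $j$, then $c^L$ is coclosed up to $a+L^{-2/N}$.
\item[(ii)] If $\{-L\theta_j\}<1/4$ for all $j$, then $c^L$ is closed down to $a-L^{-2/N}$.
\end{itemize}}

We prove this by moving the critical value of $c^L$ without creating new critical points nearby. Fix coordinates as in Lemma 2.1 with
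\[ D\geq\max\{4N-3,\ 2N(\tau+2)+1\}. \]
Transport them by the flow to a short flow box with coordinates $(t,z)$.

Choose a smooth function $G\geq0$ on the unit tangent bundle as follows. Near the orbit of $c$, it equals $\varrho(t)|z|^{2N}$ in the flow box and vanishes outside the box. Here $\varrho\geq0$ has compact support and integral one. We also require that the orbit of $c$ is the only flow line along which $G$ vanishes identically. This is achieved by adding a function which vanishes near the orbit and is positive outside a thin tube around it.

Extend $G$ to $TQ$ as a positively homogeneous function of degree two, and put
\[ \Gamma(\gamma)=\int_0^1G(\dot\gamma)\,dt,\qquad F_\kappa=(F^2-\kappa G)^{1/2}. \]
For small $|\kappa|$ the function $F_\kappa$ is a Finsler metric, and $c$ is one of its closed geodesics. \\

\noindent{\bf Lemma 2.3:} {\it There is $\eta>0$ such that, for every constant $C_0$ and all sufficiently large $L$, the following holds. Let $|\kappa|\leq C_0L^{-3/2N}$. Assume either that $\kappa\geq0$ and $L$ is as in (i), or that $\kappa\leq0$ and $L$ is as in (ii). Then, up to a shift of the parameter, $c^L$ is the only closed $F_\kappa$-geodesic $\gamma$ whose $F_\kappa$-length differs from $a$ by at most $T/2$ and which satisfies $\Gamma(\gamma)<\eta a$.} \\

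\noindent{\it Proof:} The integral of $G$ over $\gamma$, parametrized by arc length, is less than $2\eta$. By compactness and the choice of $G$, a small $\eta$ forces $\gamma$ to stay in any prescribed neighbourhood of the orbit of $c$. So $\gamma$ corresponds to a periodic orbit $z_i=(\zeta_i,h_i)$, $i\in\IZ/L'$, of the return map $P_\kappa$ of $F_\kappa$. It satisfies
\begin{equation}\label{content}
L/2\leq L'\leq2L,\qquad \sum_i|z_i|^{2N}\leq C\eta.
\end{equation}
Here and below $C$ is independent of $L$, $\kappa$ and $\eta$. Put $r=\max|z_i|$, which is small when $\eta$ is small. If $r=0$, then $\gamma=c^L$. So suppose $r>0$.

\smallskip
{\it Step 1: the equations.} Let $H$ be the Hamiltonian of $F$. The Hamiltonian of $F_\kappa$ is $H+\kappa G/2$ plus $\kappa^2$ times a function vanishing to order $4N-2$ along the orbit. In symplectic flow box coordinates $(t,H,z)$, its energy level is the graph
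\[ H=\tfrac12-\tfrac{\kappa}{2}\varrho(t)|z|^{2N}+O(\kappa^2|z|^{4N-2}). \]
So the passage through the box is generated by the Hamiltonian $\frac{\kappa}{2}\varrho(t)|z|^{2N}$, up to this error. Hence
\[ P_\kappa(z)=P\bigl(z+iN\kappa|z|^{2N-2}z+O(\kappa^2|z|^{4N-3})\bigr). \]
Put $e=r^D+\kappa^2r^{4N-3}$. By (\ref{normal}),
\[ h_{i+1}=Ah_i+O(e+r|h_i|). \]
Since $A$ is hyperbolic and the sequence is periodic, we get $\max|h_i|\leq Ce$. If $w=0$, this already contradicts $r>0$. Otherwise, the vectors $\omega_i=U^{-i}\zeta_i$ satisfy
\begin{equation}\label{rec}
\omega_{i+1}=\bigl(1+iN\kappa|\omega_i|^{2N-2}\bigr)\,\omega_i+O(e),
\end{equation}
where the factor $i$ in front of $N$ is the imaginary unit.

\smallskip
{\it Step 2: the size of the orbit.} By (\ref{rec}), the norm $|\zeta_i|$ changes by at most $Ce\leq Cr^{4N-3}$ in one step. Start from an index with $|z_i|=r$. Then $|\zeta_i|\geq r/2$ for at least $\min\{L',\,r^{4-4N}/C\}$ steps. Now (\ref{content}) gives
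\[ \min\{L'r^{2N},\ r^{4-2N}/C\}\leq C\eta. \]
The second term is large when $\eta$ is small, since $N\geq3$. We fix $\eta$ accordingly and conclude that
\begin{equation}\label{size}
r\leq CL^{-1/2N}.
\end{equation}

\smallskip
{\it Step 3: $L'=L$.} Let $\lambda_0$ be the radial primitive of the symplectic form in the coordinates $z$. Define $S_\kappa$ by $dS_\kappa=P_\kappa^*\lambda_0-\lambda_0$ and $S_\kappa(0)=0$. The restriction of the Liouville form to the section differs from $\lambda_0$ by an exact form. So the return time of $F_\kappa$ differs from $T+S_\kappa$ by a coboundary, and the $F_\kappa$-length of $\gamma$ is
\[ L'T+\sum_iS_\kappa(z_i). \]
The linear part of $P$ preserves $\lambda_0$. Hence (\ref{normal}) and the formula for $P_\kappa$ give
\[ S_\kappa(z)=O\bigl(|\zeta|^D+|h|+|\kappa||z|^{2N}\bigr). \]
By (\ref{size}) the sum tends to zero as $L\to\infty$. Thus $L'=L$.

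\smallskip
{\it Step 4: the rotation.} Put $b=N\kappa Lr^{2N-2}$. By (\ref{size}) we have $|b|\leq C|\kappa|L^{1/N}\to0$. By the choice of $D$,
\[ Le=o(L^{-\tau}r)+o(|b|r). \]
So (\ref{rec}) shows that $\omega_i=\omega_0+o(r)$ for $0\leq i\leq L$, and that $|\omega_0|=r(1+o(1))$. Summing (\ref{rec}), we obtain
\[ \omega_L=(1+ib)\,\omega_0+o(|b|r)+o(L^{-\tau}r). \]
On the other hand $\omega_L=U^{-L}\omega_0$, because the orbit is periodic. Take the imaginary part of the Hermitian product with $\omega_0$:
\[ -\sum_j\sin(2\pi L\theta_j)\,|\omega_{0,j}|^2=b\,r^2(1+o(1))+o(L^{-\tau}r^2). \]
In case (i) we have $b\geq0$, while $\sin(2\pi L\theta_j)\geq4\{L\theta_j\}\geq4\gamma L^{-\tau}$ for all $j$ by the Diophantine condition. This is a contradiction for large $L$. In case (ii) all signs are reversed. $\qed$ \\

\noindent{\it Proof of Proposition 2.2:} Let $\eta$ be as in the lemma. Choose a smooth nonincreasing function $\beta$ which equals $1$ on $[0,\eta/2]$ and $0$ on $[\eta,\infty)$. For $0<\sigma\leq L^{-3/2N}$ define the invariant function
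\[ \tl=\ell\pm\sigma\,\beta(\Gamma/a), \]
with the upper sign in case (i) and the lower sign in case (ii). Write $x=c^L$. Near $x$ we have $\tl=\ell\pm\sigma$, and everywhere $|\tl-\ell|\leq\sigma$.

We only use $\tl$ at levels within $3\sigma$ of $a$. There
\[ 2\ell\,d\tl=d(\ell^2)-\kappa\,d\Gamma,\qquad \kappa=\mp2\sigma\beta'(\Gamma/a)\,\ell/a. \]
The number $\kappa$ is $O(\sigma)$ and has the sign required in the lemma. The function $\tl$ satisfies the Palais--Smale condition at these levels: along a subsequence $\kappa$ converges, and we apply the Palais--Smale condition for the limiting metric $F_\kappa$.

A critical point of $\tl$ with $\Gamma<\eta a$ is a closed $F_\kappa$-geodesic of length $a+O(\sigma)$. By the lemma it lies on $x$. A critical point with $\Gamma\geq\eta a$ is a critical point of $\ell$ with the same value. So, apart from $a\pm\sigma$, every critical value of $\tl$ within $3\sigma$ of $a$ is a critical value of $\ell$.

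A short interval contains at most $\nu$ critical values of $\ell$. Among the $\nu+1$ numbers $\sigma=3^{-i}L^{-3/2N}$, $0\leq i\leq\nu$, we can therefore choose one such that $\ell$, and hence $\tl$, has no critical value in $(a+\sigma,a+3\sigma]$ in case (i). In case (ii) we do the same for $[a-3\sigma,a-\sigma)$. For large $L$ we have $2\sigma\geq L^{-2/N}$.

In case (i), consider the inclusions of pairs
\[ (\Lambda^a,Y_x)\subset(\Lambda^{a+2\sigma},Y_x)\subset\bigl(\{\tl\leq a+3\sigma\},\ \{\tl\leq a+\sigma\}\setminus x\bigr). \]
The set $\{\tl\leq a+3\sigma\}$ deformation retracts onto $\{\tl\leq a+\sigma\}$. By excision, the composite inclusion then induces an isomorphism in cohomology. So $\tau_x$ extends to $(\Lambda^{a+2\sigma},Y_x)$.

In case (ii), consider the inclusions
\[ \bigl(\{\tl<a-\sigma\}\cup x,\ \{\tl\leq a-3\sigma\}\bigr)\subset(X_x,\Lambda^{a-2\sigma})\subset(X_x,\Lambda^{<a}). \]
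The inclusion $\{\tl\leq a-3\sigma\}\subset\{\tl<a-\sigma\}$ is an equivariant homotopy equivalence. By excision, the composite inclusion then induces an isomorphism in homology. So $x$ is closed down to $a-2\sigma$. $\qed$

\subsection{Perfection}

We can now prove the main result. \\

\noindent{\bf Theorem 2.4:} {\it Under the hypotheses (A), (B) and (C) there is no defective orbit. In particular the energy functional is perfect.} \\

\noindent{\it Proof:} Suppose that there is a defective orbit. Choose one, $x=c^k$, whose elliptic rank $w$ is as large as possible, and let $\theta$ be the vector of angles of $c$. Fix $N\geq3$ with $2/N<\epsilon_0$, where $\epsilon_0$ is as in Lemma 1.2.

\smallskip
{\it Case 1: $x$ is not closed.} By Lemma 1.2 there are arbitrarily large primes $p$ with $\{kp\theta_j\}<p^{-\epsilon_0}$ for all $j$. Let $t$ be the level of $x^p$. Proposition 1.3 provides a good orbit $y=(c')^L$ of level $a<t$ and index $\ind(x^p)-1$ which is not coclosed up to $t$.

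The orbit $y$ is defective, so its elliptic rank $w'$ is at most $w$. By (\ref{parity}) we have $w'\neq w$. Let $\theta'$ be the vector of angles of $c'$. Subtracting the first forms of (\ref{index}) for $x^p$ and for $y$, we obtain
\[ \alpha(t-a)+(w-1-w')+2\sum_j\{L\theta'_j\}=2\sum_j\{kp\theta_j\}\leq2n\,p^{-\epsilon_0}. \]
All three terms on the left are nonnegative. So for large $p$ we have
\[ \{L\theta'_j\}<1/4\ \text{ for all } j,\qquad t-a\leq2n\alpha^{-1}p^{-\epsilon_0}. \]
In particular $L$ is comparable to $p$, and $t-a<L^{-2/N}$ for large $p$. By Proposition 2.2(i), the orbit $y$ is coclosed up to $t$. This is a contradiction.

\smallskip
{\it Case 2: $x$ is not coclosed.} Now choose $p$ with $\{-kp\theta_j\}<p^{-\epsilon_0}$ for all $j$, and let $t$ again be the level of $x^p$. Proposition 1.4 provides a good orbit $y=(c')^L$ of level $a>t$ and index $\ind(x^p)+1$ which is not closed down to any $b<t$.

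As before, $y$ is defective and $w'\leq w-1$. The second form of (\ref{index}) gives
\[ \alpha(a-t)+(w-1-w')+2\sum_j\{-L\theta'_j\}=2\sum_j\{-kp\theta_j\}\leq2n\,p^{-\epsilon_0}. \]
For large $p$, Proposition 2.2(ii) applies and shows that $y$ is closed down to $a-L^{-2/N}<t$. This is again a contradiction. $\qed$

\subsection{Counting the closed geodesics}

It remains to pass from perfection to the number of prime closed geodesics. \\

\noindent{\it Proof of the corollary:} By (\ref{index}), the number of orbits of any given index is uniformly bounded. So the ordinary rational Betti numbers of $\Lambda$ are bounded. By the theorem of Vigu\'e-Poirrier and Sullivan [VS], the rational cohomology of the simply connected manifold $Q$ is then $\IQ[x]/(x^{h+1})$.

Let $d=\deg x$. The Poincar\'e series $\Pi(q)$ of $H^{S^1}_*(\Lambda,Q;\IQ)$ is computed in [H1] and [R1]. For odd $d$ we have $h=1$ and
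\[ \Pi(q)=q^{d-1}\Bigl(\frac1{1-q^2}+\frac{q^{d-1}}{1-q^{d-1}}\Bigr). \]
For even $d$, with $E=d(h+1)-2$, we have
\[ \Pi(q)=q^{d-1}\Bigl(\frac1{1-q^2}+\frac{q^E}{1-q^E}\Bigr)\frac{1-q^{dh}}{1-q^d}. \]
By the theorem, $\Pi(q)=\sum q^{\ind(x)}$, summed over all good orbits. This proves the statement about the indices.

Put $q=e^{-\epsilon}$ and let $\epsilon\downarrow0$. For a prime closed geodesic $c$, write $\mu=\alpha\ell(c)$. By (\ref{index}), the difference $\ind(c^k)-k\mu$ is bounded. Since each $\theta_j$ is irrational, it has mean zero, both over all $k$ and over odd $k$. So the contribution of $c$ to $\Pi$ is
\[ \frac1{\mu\epsilon}-\frac12+o(1)\ \text{ if $c$ is not alternating},\qquad \frac1{2\mu\epsilon}+o(1)\ \text{ if $c$ is alternating}. \]
Hence the number of non-alternating prime closed geodesics is $-2$ times the constant term of $\Pi(e^{-\epsilon})$.

The constant term of $q^i/(1-q^j)$ is $\frac12-\frac ij$. For odd $d$, the constant term of $\Pi$ is therefore $-(d+1)/2$. For even $d$ it is
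\[ -\Bigl(\frac12+\frac1E\Bigr)\sum_{j=0}^{h-1}(d-1+jd)=-\Bigl(\frac12+\frac1E\Bigr)\frac{hE}2=-\frac{dh(h+1)}4. \]
This gives the stated numbers. For $Q=S^n$ they equal $2\lfloor(n+1)/2\rfloor$. $\qed$ \\

\noindent{\bf Example:} Katok's metrics on $S^n$ are obtained from the round Hamiltonian by adding $\sum_ja_jL_j$, where the $L_j$ are the angular momenta of the $\lfloor(n+1)/2\rfloor$ coordinate planes, see [Z]. Let the $a_j$ be small, with $1,a_1,a_2,\dots$ rationally independent. The prime closed geodesics have lengths $2\pi/(1\pm a_j)$. The angles of such a geodesic are
\[ \frac{1+a_k}{1\pm a_j},\qquad \frac{1-a_k}{1\pm a_j}\qquad(k\neq j), \]
together with $1/(1\pm a_j)$ if $n$ is even. These numbers are positive, and an integer combination of them is rational only if it vanishes. So each geodesic is definite, although for $n\geq4$ its angles are not rationally independent. For almost all parameters each geodesic is Diophantine. None is alternating, and all have mean frequency $(n-1)/\pi$. So the hypotheses of the theorem are satisfied, and the count in the corollary is attained. \\

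\noindent{\bf Remark:} Conditions (B) and (C) are what force the orbit $y$ in the proof of Theorem 2.4 to lie very close in length to $x^p$. Without (B), it could have the same elliptic rank as $x$ and lie at a distance of order one. Without (C), it could lie at a distance proportional to $p$. The barrier of Proposition 2.2 reaches neither distance, so removing these conditions seems to require a further idea.

\end{document}
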